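\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[a4paper,scale=0.75]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}

\title{Small Obstructions to Treelike $k$-Dissimilarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real-valued map $D$ on the $k$-element subsets of a finite set is treelike
if it records the lengths of the subtrees that these subsets span in some
edge-weighted tree. Herrmann, Huber, Moulton and Spillner proved that any
failure to be treelike is visible on $2k$ points, and hence in
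$\binom{2k}{k}$ values of $D$. We show that $7k$ values on $2k$ points always
suffice, and that this is optimal up to a constant factor. For equidistant
trees we show that the optimal number of values is of order
$4^k/k^{3/2}$. The proofs rest on an explicit $2k$-point condition, valid for
all $k\ge4$. We also describe, for every $m$ with $k+2\le m<2k$ and up to an
additive constant, all maps that are treelike on every $m$-element subset.
\end{abstract}

\section{Introduction}

An edge-weighted tree is determined by the distances between its leaves, and
the 4-point condition says which distance matrices arise in this way (see
e.g.\ \citealp{SS03}). In particular, if a matrix does not come from a tree,
then six of its entries prove it. In this paper we ask how many entries are
needed when pairs of leaves are replaced by sets of $k$ leaves, as proposed by
\citet{PS04}.

Let $X$ be a finite set. A \emph{$k$-dissimilarity} on $X$ is a map
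$D:\binom Xk\to\R$. By a \emph{weighted tree} on $X$ we mean a tree $T$ with
leaf-set $X$ and no vertices of degree two, whose interior edges have positive
weights and whose pendant edges have arbitrary real weights. It induces the
$k$-dissimilarity $D_T$, where $D_T(A)$ is the weight of the subtree spanned
by $A$. We call such maps \emph{weakly treelike}. The map $D_T$ is
\emph{treelike} if $T$ can be chosen with non-negative weights. It is
\emph{equidistant} if $T$ can be chosen \emph{equidistant}, that is, obtained
by forgetting the root of a rooted tree with positive interior weights whose
leaves all have the same distance from the root. As in \citet{HHMS12}, pendant
edges of equidistant trees may have negative weights.

Answering a question of Pachter and Speyer, \citet{HHMS12} proved the
following.

\begin{theorem}\label{thm:old}
Let $k\ge2$ and $|X|\ge2k$. A $k$-dissimilarity on $X$ is
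treelike/equi\-dis\-tant as soon as all of its restrictions to $2k$-element
subsets are. For $k\ge3$, subsets of size $2k-1$ do not suffice.
\end{theorem}

So the number of \emph{points} in an obstruction cannot be lowered. However,
$2k$ points carry $\binom{2k}k$ \emph{values}, and Theorem~\ref{thm:old} does
not say which of them matter. Herrmann et al.\ gave explicit conditions for
$k=3$ and raised the problem of finding such conditions for $k\ge4$. Other
characterizations use the split decomposition of $D$ \citep{HM12}, a
recursively defined hierarchy \citep{BR14}, or the sums of $D$ over all sets
containing a given pair (\citealp{BR17}, building on \citealp{LYP06}). The last
of these can be applied to each $2k$-element subset, but every sum then has
$\binom{2k-2}{k-2}$ terms. We know of no earlier bound on the size of an
obstruction that is subexponential in $k$.

To state our main result, call a family $\cF\subseteq\binom Xk$ \emph{local}
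if its union has at most $2k$ elements. We say that $D$ is
\emph{treelike/equidistant on $\cF$} if some treelike/equidistant
$k$-dissimilarity on $X$ agrees with $D$ on all members of $\cF$. Let
$c_k=\frac1{k+1}\binom{2k}k=\Theta(4^k/k^{3/2})$ be the $k$th Catalan number.

\begin{theorem}\label{thm:main}
Let $k\ge4$ and let $D$ be a $k$-dissimilarity on $X$, where $|X|\ge k$.
\begin{enumerate}
\item[(i)] $D$ is treelike if and only if it is treelike on every local family
with at most $7k$ members.
\item[(ii)] If $|X|\ge2k$, then $D$ is equidistant if and only if it is
equidistant on every local family with at most $13c_k+4k^5$ members.
\item[(iii)] Both bounds are optimal up to a constant factor. For every $X$
with $|X|\ge2k$, the bound in (i) cannot be replaced by $k$, and the bound in
(ii) cannot be replaced by $c_k/8$.
\end{enumerate}
\end{theorem}

Thus the two halves of Theorem~\ref{thm:old} behave quite differently. In the
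treelike case the number of values drops from exponential to linear. In the
equidistant case it drops by a factor of order $k$ and no more. For $k\le3$,
Theorem~\ref{thm:old} involves at most $20$ values in any case.

The paper is organized as follows. Section~\ref{sec:prelim} collects some
standard facts. In Section~\ref{sec:k+2} we determine all maps that are weakly
treelike on every set of $k+2$ points. From this we derive, in
Section~\ref{sec:condition}, an explicit $2k$-point condition for all $k\ge4$
(Theorem~\ref{thm:condition}). Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:refute} and~\ref{sec:sharp}. In the last section we describe
what replaces Theorem~\ref{thm:old}, in the weakly treelike case, for every
subset size from $k+2$ to $2k-1$ (Theorem~\ref{thm:m}). We also give a
negative answer to a question in Remark~1 of \citet{HHMS12}. Our proofs do not
use Theorem~\ref{thm:old}.

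\section{Preliminaries on trees and splits}\label{sec:prelim}

From now on $k\ge4$ and $n=|X|\ge k+2$, unless stated otherwise. We write
$A+x$ for $A\cup\{x\}$, $A-x$ for $A\setminus\{x\}$, and $xy$ for $\{x,y\}$.
The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. A
$k$-dissimilarity is \emph{additive} if it has the form
$p(A)=\sum_{a\in A}p(a)$. Constant maps are additive.

A \emph{split} $S=\{C,X\setminus C\}$ is a partition of $X$ into two non-empty
\emph{sides}. It is \emph{trivial} if one side is a singleton. Two splits are
\emph{compatible} if a side of one is disjoint from a side of the other. Put
$\delta_S(A)=\delta_C(A)=[A\text{ meets both sides of }S]$. Every edge of a
tree gives a split. In this way weighted trees correspond to real functions
$\omega$ on splits such that the non-trivial splits with $\omega(S)\ne0$ have
positive weights and are pairwise compatible, and
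$D_T=\sum_S\omega(S)\delta_S$. We write $T|_Y$ for the weighted tree induced
on $Y\subseteq X$, and $d_T$ for path lengths in $T$.

We use the following classical facts \citep[Chapters~3 and~7]{SS03}, in which
all inequalities refer to distinct elements. Negative pendant weights are
handled by adding a large constant to every pendant weight.
\begin{itemize}
\item A $2$-dissimilarity $d$ equals $d_T$ for a weighted tree $T$ if and only
if it satisfies the \emph{4-point condition}
$d(x,y)+d(a,b)\le\max\{d(x,a)+d(y,b),\,d(x,b)+d(y,a)\}$. The tree is then
unique.
\item $T$ has non-negative weights if and only if $d_T$ satisfies the triangle
inequality on $X$.
\item $T$ is equidistant if and only if $d_T$ satisfies the \emph{ultrametric
condition} $d(x,y)\le\max\{d(x,z),d(y,z)\}$ on $X$.
\end{itemize}

Call $T$ \emph{reduced} if each of its splits has a side with at least $k$
elements; these are the pseudostars of \citet{BR16}. If $n\ge2k-1$, every tree
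is reduced. In general, a split $S$ with both sides smaller than $k$ has
$\delta_S\equiv1$, so we may remove it and add $\omega(S)/k$ to every pendant
weight. Hence every weakly treelike map is induced by a reduced tree, and
every treelike map by a reduced tree with non-negative weights.

Two sets \emph{overlap} if they intersect and neither contains the other. A
family without overlapping members is \emph{laminar}.

\begin{lemma}\label{lem:laminar}
Let $U$ be a finite set.
\begin{enumerate}
\item[(i)] A function $w\ge0$ on $\{C\subseteq U:|C|\ge2\}$ with laminar
support is determined by the sums $\gamma(x,y)=\sum_{C\ni x,y}w(C)$. A
function $\gamma\ge0$ on pairs arises in this way if and only if its minimum
on every triple is attained at least twice.
\item[(ii)] If $\cL$ is a laminar family on $U$ and $B\subseteq U$, $|B|\ge2$,
then there are distinct $b,c\in B$ such that every member of $\cL$ containing
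$b$ and $c$ contains $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the usual correspondence between ultrametrics and weighted
hierarchies \citep[Section~7.2]{SS03}, applied to $-\gamma$. For (ii), fix
$b\in B$. The members that contain $b$ but not all of $B$ form a chain. Take
$c\in B-b$ outside the largest of them, if there is one.
\end{proof}

Finally, put $\chi_C(A)=[A\cap C\ne\emptyset]$, and call $C\subseteq X$
\emph{admissible} if $2\le|C|\le n-k$. If $C$ is not admissible, then $\chi_C$
is additive. A \emph{cluster weighting} of $D$ is a function $w\ge0$ on the
admissible sets such that
\begin{equation}\label{eq:cover}
D-\sum_C w(C)\chi_C\quad\text{is additive}
\end{equation}
and
\begin{equation}\label{eq:overlap}
|X\setminus(C\cup C')|\le k-2\quad\text{for all overlapping $C,C'$ with }
w(C),w(C')>0.
\end{equation}
The sets with $w(C)>0$ are its \emph{clusters}. Since
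$\delta_C=\chi_C+\chi_{X\setminus C}-1$, and overlapping sides of compatible
splits have union $X$, the map $D_T$ has the cluster weighting
\begin{equation}\label{eq:treew}
w(C)=\omega(\{C,X\setminus C\}).
\end{equation}

\section{The case of $k+2$ points}\label{sec:k+2}

Let $D$ be any $k$-dissimilarity. For $Y\in\binom X{k+2}$ and distinct
$x,y,a,b\in Y$ put
\begin{align*}
E_Y(x,y)&=D(Y-x-y),\\
q_Y(x,y;a,b)&=E_Y(x,a)+E_Y(y,b)-E_Y(x,y)-E_Y(a,b).
\end{align*}
For $A\in\binom Xk$ and distinct $x,y\notin A$ put
\[
g_A(x,y)=\max\Bigl\{0,\ \min_{a,b\in A,\ a\ne b}q_{A+x+y}(x,y;a,b)\Bigr\}.
\]
This is symmetric in $x$ and $y$. We consider the following two conditions,
each for all choices of distinct elements of $Y$:
\begin{gather}
\max\{q_Y(x,y;a,b),\ q_Y(x,y;b,a)\}\ge0,\tag{C1}\\
\min_{i,j\in\{1,2\}}q_Y(x,y_i;a,b_j)\le0.\tag{C2}
\end{gather}
They involve six and nine values of $D$, respectively. Condition (C1) is the
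necessary condition of \citet{PS04}, who also used expressions like $q_Y$ to
recover edge weights.

\begin{lemma}\label{lem:k+2}
For $Y\in\binom X{k+2}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $D|_Y$ is weakly treelike.
\item[(b)] $E_Y(u,v)=\ell(u)+\ell(v)-\mu(uv)$ for some $\ell:Y\to\R$ and some
$\mu\ge0$ whose support is a matching, that is, a set of disjoint pairs.
\item[(c)] (C1) and (C2) hold on $Y$.
\end{enumerate}
In this case, for all distinct $x,y,a,b_1,b_2\in Y$,
\begin{equation}\label{eq:six}
g_{Y-x-y}(x,y)=\mu(xy)=\max\Bigl\{0,\min_{j\in\{1,2\}}q_Y(x,y;a,b_j)\Bigr\}.
\end{equation}
The right-hand side involves only six values of $D$.
\end{lemma}

\begin{proof}
The map $D|_Y$ is additive if and only if $E_Y$ has the form
$\ell(u)+\ell(v)$. If a split $S$ of $Y$ has no side of size two, then
$\delta_S$ is additive, whereas $\delta_{xy}(Y-u-v)=1-[uv=xy]$. Two different
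pairs give compatible splits exactly if they are disjoint. So (a) and (b) are
equivalent.

Assume (b). Then
\[
q_Y(x,y;a,b)=\mu(xy)+\mu(ab)-\mu(xa)-\mu(yb).
\]
Each of $xa,yb$ meets each of $xb,ya$. So $\mu$ vanishes on the first two or
on the last two of these pairs, which gives (C1). For (C2), choose $i,j$ with
$\mu(xy_i)=\mu(ab_j)=0$. For \eqref{eq:six}, note that $\mu(ab_j)=0$ for some
$j$, and then $q_Y(x,y;a,b_j)\le\mu(xy)$. This settles the case $\mu(xy)=0$.
If $\mu(xy)>0$, we also have $q_Y(x,y;a,b)=\mu(xy)+\mu(ab)\ge\mu(xy)$ for all
$a,b$.

Assume (c). Condition (C1) is the 4-point condition for $E_Y$, so $E_Y$ is the
distance function of a weighted tree. An edge of this tree separating
$x,y_1,y_2$ from $a,b_1,b_2$ would make all four terms in (C2) positive. So
every interior edge cuts off a pair, and these pairs are disjoint. An edge of
weight $\lambda$ cutting off $xy$ contributes
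$\lambda\bigl([u\in xy]+[v\in xy]-2[uv=xy]\bigr)$ to $E_Y(u,v)$. This
gives~(b).
\end{proof}

The next theorem is the key to all that follows.

\begin{theorem}\label{thm:k+2}
The restriction of $D$ to every $(k+2)$-element subset of $X$ is weakly
treelike if and only if $D$ has a cluster weighting $w$. In this case $w$ is
unique, and
\begin{equation}\label{eq:g}
g_A(x,y)=\sum_{C\ni x,y,\ C\cap A=\emptyset}w(C).
\end{equation}
Moreover, $g_A$ determines $w(C)$ for every admissible $C$ disjoint from $A$.
\end{theorem}

\begin{proof}
Let $Y\in\binom X{k+2}$. The restriction of $\chi_C$ to $Y$ is additive unless
$C\cap Y$ is a pair $xy$, in which case $\chi_C(Y-u-v)=1-[uv=xy]$. So, if $w$
is a cluster weighting, then Lemma~\ref{lem:k+2}(b) holds with
$\mu(xy)=\sum_{C\cap Y=xy}w(C)$; the support of $\mu$ is a matching by
\eqref{eq:overlap}. This proves sufficiency and \eqref{eq:g}. By
\eqref{eq:overlap} the clusters disjoint from $A$ form a laminar family, so
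the last assertion and uniqueness follow from Lemma~\ref{lem:laminar}(i).

Conversely, assume that all restrictions to $k+2$ points are weakly treelike.

\smallskip\noindent\emph{Step 1: sets of $k+3$ points.}
Let $Z\in\binom X{k+3}$. We claim that there is a function $s$ on the pairs in
$Z$ with the following property. For all distinct $x,y,z\in Z$ and
$A=Z-x-y-z$,
\begin{equation}\label{eq:s}
g_A(y,z)-\min\{g_A(x,y),g_A(x,z),g_A(y,z)\}=s(yz),
\end{equation}
and the minimum is attained at least twice.

Lemma~\ref{lem:k+2}, applied to $Z-x$, gives
$D(A)=\ell_x(y)+\ell_x(z)-\mu_x(yz)$, where $\mu_x(yz)=g_A(y,z)$ and $\mu_x$
is supported on a matching. Put $\alpha(x,y)=\ell_x(y)-\ell_y(x)$. Comparing
with the expression for $D(A)$ obtained from $Z-y$, we get
\begin{equation}\label{eq:compare}
\mu_x(yz)-\mu_y(xz)=\ell_x(z)-\ell_y(z)+\alpha(x,y).
\end{equation}
Let $x,y,u\in Z$ be distinct. Summing \eqref{eq:compare} over $(x,y)$, $(y,u)$
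and $(u,x)$ shows that, for every further element $z$, the number
$\alpha(x,y)+\alpha(y,u)+\alpha(u,x)$ equals
\[
\bigl(\mu_x(yz)+\mu_y(uz)+\mu_u(xz)\bigr)
-\bigl(\mu_y(xz)+\mu_u(yz)+\mu_x(uz)\bigr).
\]
Each of the six terms is non-zero for at most one $z$, and there are $k\ge4$
choices for $z$. So each bracket vanishes for some $z$. The number is
therefore both non-positive and non-negative, and hence zero. It follows that
$\alpha(x,y)=\beta(x)-\beta(y)$ for some $\beta:Z\to\R$.

Now $s(xz)=-\ell_x(z)-\beta(x)-2\beta(z)$ is symmetric in $x$ and $z$, and
\eqref{eq:compare} becomes
\begin{equation}\label{eq:ms}
\mu_x(yz)-s(yz)=\mu_y(xz)-s(xz).
\end{equation}
Subtract a constant from $s$ so that its minimum is $0$. By \eqref{eq:ms},
\begin{equation}\label{eq:imp}
s(yz)>s(xz)\quad\text{implies}\quad\mu_x(yz)>0.
\end{equation}
Thus an element that lies in a pair with $s=0$ lies in at most one pair with
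$s>0$. Suppose that some $z$ lies in no pair with $s=0$, and choose an $x$
that does. Then $xz$ is the only pair containing $x$ with $s>0$. So
$s(zu)>0=s(xu)$ for all $u\ne x,z$, and \eqref{eq:imp} gives $\mu_x(zu)>0$ for
all these $u$, which is impossible. Hence the support of $s$ is a matching.

By \eqref{eq:ms}, $g_A-s$ is constant on the three pairs in $Z\setminus A$.
Since $s\ge0$ vanishes on at least two of them, the claim follows.

\smallskip\noindent\emph{Step 2: definition of $w$.}
By Step~1 and Lemma~\ref{lem:laminar}(i), for each $A\in\binom Xk$ we can
write $g_A(y,z)=\sum_{C\ni y,z}w_A(C)$, where $w_A\ge0$ is defined on the
subsets of $X\setminus A$ of size at least two and has laminar support.

Let $A=R+u$ and $A'=R+v$ be distinct $k$-sets, and let $y,z\notin A\cup A'$ be
distinct. By Lemma~\ref{lem:laminar}(ii), the minimum of $g_A$ on the triple
$\{v,y,z\}$ is $\sum_{C\ni v,y,z}w_A(C)$, and similarly for $g_{A'}$ on
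$\{u,y,z\}$. So \eqref{eq:s}, applied twice with $Z=R+u+v+y+z$, gives
\[
\sum_{C\ni y,z,\ v\notin C}w_A(C)=s(yz)=\sum_{C\ni y,z,\ u\notin C}w_{A'}(C).
\]
By Lemma~\ref{lem:laminar}(i), $w_A$ and $w_{A'}$ agree on subsets of
$X\setminus(A\cup A')$. If $C$ is admissible, any two $k$-subsets of
$X\setminus C$ are linked by single exchanges within $X\setminus C$. So
$w(C):=w_A(C)$ does not depend on the choice of $A\subseteq X\setminus C$, and
\eqref{eq:g} holds.

\smallskip\noindent\emph{Step 3: $w$ is a cluster weighting.}
Suppose that $C$ and $C'$ violate \eqref{eq:overlap}. Take a $(k-1)$-set $R$
disjoint from both, and $x\in C\cap C'$, $y\in C\setminus C'$,
$z\in C'\setminus C$. Then $g_{R+z}(x,y)>0$ and $g_{R+y}(x,z)>0$. This
contradicts Lemma~\ref{lem:k+2} for $R+x+y+z$.

Put $F=D-\sum_Cw(C)\chi_C$. By \eqref{eq:six}, \eqref{eq:g} and the opening
lines of this proof, $F$ is additive on every set of $k+2$ points. Hence
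$F(R+u)-F(R+v)$ does not change when one element of $R\subseteq X-u-v$ is
exchanged, and so it depends only on $u$ and $v$. Using a common $R$ for any
three elements, we see that it has the form $p(u)-p(v)$. Then $F-p$ is
invariant under exchanges, hence constant, which proves \eqref{eq:cover}.
\end{proof}

In particular, by \eqref{eq:treew}, if $D=D_T$ then \emph{$g_A(x,y)$ is the
total weight of the edges of $T$ that separate $x$ and $y$ from $A$}.

\section{A $2k$-point condition}\label{sec:condition}

We now add two conditions, in which $A$ and $B$ range over $\binom Xk$. If
$A\cap B\ne\emptyset$, $a\in A\setminus B$, $b\in B\setminus A$ and
$x\notin A\cup B$, we require
\begin{equation}
\min\{g_A(x,b),\ g_B(x,a)\}=0.\tag{C3}
\end{equation}
If $A\cap B=\emptyset$, $b_0\in B$, and $a,a'\in A$ are distinct, we require
\begin{equation}
\min_{b\in B-b_0}g_A(b_0,b)\le g_B(a,a').\tag{C4}
\end{equation}
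Each instance involves at most $2k$ points.

To control pendant edges, fix a linear order on $X$ and put
$\nu=\min\{n,2k-1\}$. For $Y\in\binom X\nu$, distinct $x,y\in Y$ and
$A=\{a_1<\dots<a_k\}\subseteq Y$ define
\begin{align*}
\gamma(x,y)&=\max\bigl\{g_B(x,y):B\in\tbinom{Y-x-y}k\bigr\},\\
\hat D(A)&=D(A)+\sum_{i=2}^k\max_{j<i}\gamma(a_i,a_j),\\
h(x)&=\frac1k\sum_{u\in W}\hat D(W-u)-\hat D(W-x),\\
d_Y(x,y)&=h(x)+h(y)-2\gamma(x,y),
\end{align*}
where $W$ consists of $x$ and the first $k$ elements of $Y-x$.

Let $T$ be reduced. Since $\nu<2k$, every split of $T|_Y$ has exactly one side
with fewer than $k$ elements. Let $\cL_Y$ be the family of these sides, and
write $\omega(K)$ for the weight in $T|_Y$ of the edge given by $K\in\cL_Y$.
Every member has at most $\nu-k<\nu/2$ elements, so no two members cover $Y$.
Hence $\cL_Y$ is laminar.

\begin{lemma}\label{lem:dY}
If $D=D_T$ with $T$ reduced, then $d_Y(x,y)=d_T(x,y)$ for all
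$Y\in\binom X\nu$ and all distinct $x,y\in Y$.
\end{lemma}

\begin{proof}
All sums below are over $K\in\cL_Y$. On $Y$ we have
$D=\sum_K\omega(K)\chi_K$. The members containing $x$ and $y$ form a chain and
have positive weights, and some $k$-subset of $Y-x-y$ avoids all of them. So
$\gamma(x,y)=\sum_{K\ni x,y}\omega(K)$. Put $h'(x)=\sum_{K\ni x}\omega(K)$. As
the members containing $a_i$ form a chain, those that also contain some $a_j$
with $j<i$ have total weight $\max_{j<i}\gamma(a_i,a_j)$. Counting each member
that meets $A$ at its first element of $A$, we get
$\hat D(A)=\sum_{a\in A}h'(a)$. Hence $h=h'$, and $d_Y(x,y)$ is the total
weight of the members containing exactly one of $x$ and $y$.
\end{proof}

This includes the known fact that the reduced tree inducing $D$ is unique
\citep{PS04,BR16}.

\begin{theorem}\label{thm:condition}
Let $k\ge4$ and $n\ge k+2$.
\begin{enumerate}
\item[(i)] $D$ is weakly treelike if and only if (C1)--(C4) hold.
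\item[(ii)] $D$ is treelike if and only if (C1)--(C4) hold and every $d_Y$
satisfies the triangle inequality.
\item[(iii)] If $n\ge2k-1$, then $D$ is equidistant if and only if (C1)--(C4)
hold and every $d_Y$ satisfies the ultrametric condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (ii) and (iii) follow from (i), Lemma~\ref{lem:dY} and the facts
recalled in Section~\ref{sec:prelim}. So we prove (i).

Let $D=D_T$. Then (C1) and (C2) hold by Lemma~\ref{lem:k+2}. Suppose that (C3)
fails, and let $z\in A\cap B$. Then one split of $T$ separates $x,b$ from
$a,z$, and another separates $x,a$ from $b,z$. These are incompatible, a
contradiction. By \eqref{eq:g} and the proof of Lemma~\ref{lem:laminar}(ii),
the left-hand side of (C4) is the total weight of the edges separating $A$
from $B$. All these edges contribute to $g_B(a,a')$, so (C4) holds.

Conversely, assume (C1)--(C4). By Lemma~\ref{lem:k+2} and
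Theorem~\ref{thm:k+2}, $D$ has a cluster weighting $w$.

We first show that the clusters give compatible splits. Otherwise there are
clusters $C,C'$ and elements $x\in C\cap C'$, $b\in C\setminus C'$,
$a\in C'\setminus C$ and $z\notin C\cup C'$. Choose $k$-sets
$A\subseteq X\setminus C$ and $B\subseteq X\setminus C'$ with $a,z\in A$ and
$b,z\in B$. Then $g_A(x,b)\ge w(C)>0$ and $g_B(x,a)\ge w(C')>0$, contrary to
(C3).

Next, suppose that $C$ and $H=X\setminus C$ are both admissible, so that both
have at least $k$ elements. We show that $w(C)\le w(H)$; equality then follows
by symmetry. Take a $(k-1)$-set $R\subseteq C$. By \eqref{eq:overlap}, the
clusters disjoint from $R$ form a laminar family $\cL$. By
Lemma~\ref{lem:laminar}(ii), there are distinct $a,a'\in H$ such that every
member of $\cL$ containing both contains $H$. The members of $\cL$ that
properly contain $H$ form a chain, so some $b_0\in C\setminus R$ lies in all
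of them. Put $B=R+b_0$. Then no cluster other than $H$ contains $a,a'$ and
avoids $B$, so $g_B(a,a')=w(H)$. Now take a $k$-set $A\subseteq H$ containing
$a$ and $a'$. We have $g_A(b_0,b)\ge w(C)$ for all $b\in B-b_0$, and (C4)
gives $w(C)\le w(H)$.

Hence there is a weighted tree $T$ satisfying \eqref{eq:treew}. The difference
$D-D_T$ is additive, and can be absorbed into the pendant weights.
\end{proof}

\section{Finding small obstructions}\label{sec:refute}

In this section we prove the first two parts of Theorem~\ref{thm:main}. In
both, only the ``if'' direction needs an argument.

\begin{lemma}\label{lem:weak}
If $D$ is not weakly treelike, then there is a local family with at most $6k$
members on which $D$ agrees with no weakly treelike map.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:condition}, one of (C1)--(C4) fails. A violation of (C1)
or (C2) involves at most nine values. So assume that these two conditions
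hold. Then \eqref{eq:six} is valid for $D$, as it is for every weakly treelike
map. A violation of (C3) or (C4) involves at most $k$ values of $g$, all
within a set of at most $2k$ points. Take the six sets from \eqref{eq:six} for
each of them. A weakly treelike map agreeing with $D$ on these sets would
violate the same condition.
\end{proof}

The formula for $d_Y$ can involve exponentially many values of $D$, so we need
a different way of detecting a negative pendant edge.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $D$ be a map that is not treelike. If $n\le k+1$, take $\cF=\binom Xk$.
Otherwise, by Lemma~\ref{lem:weak}, we may assume that $D=D_T$, where $T$ is
reduced and the pendant edge at some leaf $x$ has negative weight. Choose two
further leaves whose connecting path passes through the neighbour of $x$.
Extend these three leaves to sets $W\subseteq Y$ with $|W|=k+1$ and $|Y|=\nu$.

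For any weighted tree $T'$ on $X$, let $P(T')$ be the total weight of the
edges separating $x$ from $W-x$. Let $I(T')$ be the total weight of the edges
with at least two elements of $W$ on each side. Counting the contribution of
each edge gives
\begin{equation}\label{eq:W}
\sum_{u\in W}D_{T'}(W-u)-kD_{T'}(W-x)=kP(T')+I(T').
\end{equation}
By the choice of $W$ we have $P(T)<0$. We shall select few values of $D$ that
force $I(T')\ge I(T)$.

Let $\cJ$ consist of the sets $K\cap W$, $K\in\cL_Y$, with at least two
elements. This is a laminar family of proper subsets of $W$ without
singletons, so $|\cJ|\le k-1$. Fix $J\in\cJ$. The members $K\in\cL_Y$ with
$K\cap W=J$ form a chain; let $K_J$ be the largest. Since
$|W\setminus J|\le k-1$ and $|Y\setminus K_J|\ge k$, there is a $k$-set $A_J$
with
\[
W\setminus J\subseteq A_J\subseteq Y\setminus K_J.
\]
By Lemma~\ref{lem:laminar}(ii), there are distinct $y_J,z_J\in J$ such that
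every member of $\cJ$ containing both contains $J$. Every $K\in\cL_Y$ with
$K\cap W=J$ separates $y_J,z_J$ from $A_J$, so
\begin{equation}\label{eq:I}
\sum_{J\in\cJ}g_{A_J}(y_J,z_J)\ge I(T).
\end{equation}

Let $\cF$ consist of the $k$-subsets of $W$ and, for each $J\in\cJ$, six sets
that determine $g_{A_J}(y_J,z_J)$ through \eqref{eq:six}. All of them lie in
$Y$, and $|\cF|\le k+1+6(k-1)<7k$. Suppose that $D_{T'}$ agrees with $D$ on
$\cF$, where $T'$ has non-negative weights. Let $Q_J$ be the set of edges of
$T'$ that separate $y_J,z_J$ from $A_J$. Its weight is $g_{A_J}(y_J,z_J)$. As
$|J|\le k-1$, the set $A_J$ contains at least two elements of $W$, so all
edges in $Q_J$ are counted in $I(T')$.

The sets $Q_J$ are pairwise disjoint. Indeed, let $J\ne J'$, say
$J'\not\subseteq J$. Then one of $y_{J'},z_{J'}$ lies in
$W\setminus J\subseteq A_J$. Also $A_J\cap A_{J'}\ne\emptyset$, because
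$|Y|<2k$. So every edge in $Q_{J'}$ separates two elements of $A_J$, and
cannot lie in $Q_J$.

Now \eqref{eq:I} gives $I(T')\ge I(T)$. The left-hand side of \eqref{eq:W} is
the same for $T$ and $T'$, so $P(T')\le P(T)<0$. This is a contradiction.
\end{proof}

For equidistant trees we use the following result on Tur\'an systems.

\begin{theorem}[{\citealp[Theorem~1.1]{P25}}]\label{thm:turan}
For all integers $N>r\ge1$ there is a family of at most
$\frac{6.239}{r+1}\binom Nr$ $r$-subsets of an $N$-set such that every
$(r+1)$-subset contains a member of the family.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $D$ be a map that is not equidistant. By Lemma~\ref{lem:weak} we may
assume that $D=D_T$. Then $d_T$ violates the ultrametric condition on some
triple. Restricting to a $2k$-set containing this triple, we may assume that
$n=2k$.

For an interior vertex $v$ of $T$, let $M_v$ be the set of leaves $x$ that
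minimize $d_T(v,x)$. Let $\cA$ consist of the following $k$-sets:
\begin{itemize}
\item for each interior edge of $T$, a $k$-set contained in one of its sides;
\item all sets $M_v$ that have exactly $k$ elements;
\item an arbitrary $k$-set $A_0$ and its complement.
\end{itemize}
Then $|\cA|\le(2k-3)+(2k-2)+2<4k$. Let $\cG\subseteq\binom Xk$ be given by
Theorem~\ref{thm:turan}. Let $\cF$ consist of the members of $\cG$, their
complements, and all $k$-sets $F$ with $|F\setminus A|\le2$ for some
$A\in\cA$. Since $1+k^2+\binom k2^2\le k^4$, we have $|\cF|\le13c_k+4k^5$.

Suppose that $T'$ is equidistant, with split weights $\omega'$, and that
$D_{T'}$ agrees with $D$ on $\cF$. For $A\in\cA$ the two maps have the same
function $g_A$. By Theorem~\ref{thm:k+2} and \eqref{eq:treew}, every
non-trivial split with a side containing a member of $\cA$ has the same weight
in $T$ and $T'$. This applies to all non-trivial splits of $T$. Let $\Sigma$
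be the set of the remaining non-trivial splits of $T'$. Then
\begin{equation}\label{eq:cross}
\delta_S(A)=1\quad\text{for all }S\in\Sigma,\ A\in\cA,
\end{equation}
and
\begin{equation}\label{eq:diff}
D_{T'}-D=p-\sum_{S\in\Sigma}\omega'(S)(1-\delta_S),
\end{equation}
where $p(x)$ is the difference of the two pendant weights at $x$, plus a
constant independent of $x$.

Evaluating \eqref{eq:diff} at $A_0$ and its complement gives
$p(A_0)=p(X\setminus A_0)=0$, so $\sum_{x\in X}p(x)=0$. Adding the values of
\eqref{eq:diff} at $G\in\cG$ and at $X\setminus G$ now shows that
$\delta_S(G)=1$ for all $S\in\Sigma$. By the choice of $\cG$, no side of a
split in $\Sigma$ has more than $k$ elements. Two different splits with sides
of size $k$ are incompatible, so $|\Sigma|\le1$. Hence \eqref{eq:diff},
evaluated at $A_0-a+b$, gives $p(a)=p(b)$ for all but at most two of the $k^2$
pairs $a\in A_0$, $b\notin A_0$. So $p$ is constant.

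Thus $T$ arises from $T'$ by contracting at most one edge and adding a
constant to all pendant weights. Adding such a constant affects neither
equidistance nor the sets $M_v$. Since $T$ is not equidistant, $\Sigma$
consists of one split $S=\{X_1,X_2\}$. Let $v_1v_2$ be its edge, with $v_i$ on
the side of $X_i$, and let $v$ be the vertex of $T$ to which it is contracted.

After adding a large constant to the pendant weights, we can regard $T'$ as a
metric space containing a point $\rho$ at the same distance $r$ from all
leaves. Put $r_i=d_{T'}(\rho,v_i)$, where we may assume $r_1\le r_2$. Then
$v_2$ lies on the path from $\rho$ to every leaf in $X_2$, so
\[
d_{T'}(v_2,x)=r-r_2\quad(x\in X_2),\qquad
d_{T'}(v_1,x)\ge r-r_1\quad(x\in X_1).
\]
If $r_1<r_2$, then $M_v=X_2$. So $X_2\in\cA$, contrary to \eqref{eq:cross}. If
$r_1=r_2$, then $\rho$ is the midpoint of $v_1v_2$. All leaves of $T$ then
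have the same distance from $v$, so $T$ is equidistant. This is again a
contradiction.
\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

The following two examples prove Theorem~\ref{thm:main}(iii). In both,
$n\ge2k$ is arbitrary.

\begin{exmp}[Treelike]\label{ex:tree}
Fix $A_0\in\binom Xk$ and put $D(A)=[A\ne A_0]$. Then
$D=\chi_{X\setminus A_0}$, so the cluster weighting of $D$ has
$w(X\setminus A_0)=1$ and $w(A_0)=0$. By \eqref{eq:treew} and uniqueness, $D$
is not treelike.

Let $\cF$ be any family with at most $k$ members. If $A_0\notin\cF$, then $D$
agrees on $\cF$ with the star whose edges have weight $1/k$. If $A_0\in\cF$,
choose a non-empty set $C\subseteq X\setminus A_0$ with $|C|\le k-1$ that
meets all other members of $\cF$. Then $D$ agrees on $\cF$ with the treelike
map $\delta_C$.
\end{exmp}

\begin{exmp}[Equidistant]\label{ex:equi}
Fix distinct $x,y\in X$ and put $D(A)=|A\cap\{x,y\}|$. The unique tree
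inducing $D$ is a star, in which $d(x,y)=2>1=d(x,z)=d(y,z)$ for every other
leaf $z$. So $D$ is not equidistant.

For a partition of $X-x-y$ into non-empty sets $C_1$ and $C_2$, consider
\[
D'=D+\delta_{C_1}+\delta_{C_2}-2.
\]
This map is induced by a tree whose central vertex has the four branches
$\{x\}$, $\{y\}$, $C_1$, $C_2$ and has distance $1-2/k$ from every leaf. So
$D'$ is equidistant. It agrees with $D$ on all sets that meet both $C_1$ and
$C_2$.

Now let $\cF\subseteq\binom Yk$, where $|Y|=2k$ and
$|\cF|\le c_k/8<c_{k-1}/2$. If one of $x,y$ is not in $Y$, say $y$, then $D$
agrees on $\cF$ with the equidistant map $A\mapsto[x\in A]$. Otherwise put
$U=Y-x-y$. There are $\frac12\binom{2k-2}{k-1}=kc_{k-1}/2$ unordered
partitions of $U$ into two halves. For $A\in\cF$ we have $|A\cap U|\ge k-2$,
so $A\cap U$ lies inside a half for at most $k$ of these partitions. Hence, for
some partition, every member of $\cF$ meets both halves. Extending it
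arbitrarily to $X-x-y$ shows that $D$ is equidistant on $\cF$.
\end{exmp}

\begin{remark}
Exponential growth in Example~\ref{ex:equi} persists for families that are not
local. If each element of $X-x-y$ is put into $C_1$ or $C_2$ at random, a given
$k$-set misses one of them with probability at most $2^{3-k}$. So $D$ is
equidistant on every family with fewer than $2^{k-3}$ members. We have not
determined the best constant factors in Theorem~\ref{thm:main}.
\end{remark}

\section{Subsets with fewer than $2k$ points}

Theorem~\ref{thm:old} says that testing subsets with fewer than $2k$ elements
lets some maps through that are not treelike. We conclude by identifying these
maps. The restrictions of $D$ to all $m$-element subsets are weakly treelike
if and only if, for some constant $c$, those of $D+c$ are treelike. So the
following theorem answers the question up to an additive constant.

\begin{theorem}\label{thm:m}
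Let $k\ge4$ and $k+2\le m\le\min\{n,2k-1\}$. The restriction of $D$ to every
$m$-element subset is weakly treelike if and only if $D$ has a cluster
weighting in which any two overlapping clusters $C,C'$ satisfy
\[
|X\setminus(C\cup C')|\le2k-m.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:k+2} we may assume that $D$ has a cluster weighting $w$.
Let $Y\in\binom Xm$. The cluster weighting of $D|_Y$ is
\[
w_Y(K)=\sum_{C\cap Y=K}w(C)\qquad(K\subseteq Y,\ 2\le|K|\le m-k).
\]
Since $m<2k$, these sets $K$ satisfy $\chi_K=\delta_K$ on $Y$, and no two of
them cover $Y$. Together with \eqref{eq:treew} and uniqueness, this shows that
$D|_Y$ is weakly treelike if and only if the support of $w_Y$ is laminar.

If it is not laminar, there are clusters $C,C'$ whose intersections with $Y$
overlap and have at most $m-k$ elements each. Then $C$ and $C'$ overlap, and
\[
|X\setminus(C\cup C')|\ge m-\bigl(2(m-k)-1\bigr)=2k-m+1.
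\]

Conversely, let $C,C'$ be overlapping clusters that avoid a set $R$ with
$|R|=2k-m+1\le k-1$. Take $x\in C\cap C'$, $y\in C\setminus C'$ and
$y'\in C'\setminus C$. Extend $R+y'$ to a $k$-set $A$ disjoint from $C$, and
$R+y$ to a $k$-set $A'$ disjoint from $C'$. The set $(A\cup A')+x$ has at most
$2k-|R|+1=m$ elements. For any $m$-set $Y$ containing it, $C\cap Y$ and
$C'\cap Y$ are overlapping members of the support of $w_Y$.
\end{proof}

\begin{remark}
Suppose that $D|_Y$ is induced by a rooted equidistant tree $T_Y$ for every
$Y\in\binom X{2k-1}$. \citet{HHMS12} proved that, if all $T_Y$ are generic,
then as unweighted trees they are the restrictions of a single rooted tree on
$X$. In their Remark~1 they suggested that genericity is unnecessary. The map
in Example~\ref{ex:tree} shows that it cannot simply be dropped. If
$A_0\not\subseteq Y$, then $T_Y$ is the star with edge weights $1/k$. If
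$A_0\subseteq Y$, then the root of $T_Y$ is joined by edges of weight $1/2$ to
two vertices, which carry the leaves in $A_0$ and in $Y\setminus A_0$ on edges
of weight $0$. Take distinct $a,a'\in A_0$ and $b\notin A_0$. There are sets
$Y$ of both kinds containing $a,a',b$. The first kind leaves this triple
unresolved, while the second groups $a$ with $a'$. So no rooted tree on $X$
restricts to all of the trees $T_Y$.
\end{remark}

\end{document}
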